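# Jacquet–Rallis transfer for $\mathrm{GL}_2$ by Gaussian integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihatsch, Sankaran and Yang proved that archimedean Jacquet–Rallis transfer exists in both directions for polynomial type Schwartz functions when $n\le 2$. Their proof uses the Weil representation, analytic regularity for differential equations and a computer calculation. We give a short proof that uses only an induction on degree and Gaussian integrals.

## 1. Introduction

### The theorem

Let $p+q=n$ and $H=\mathrm{diag}(1_p,-1_q)$, and write $\dagger$ for the conjugate transpose. The groups $G=\mathrm{GL}_n(\mathbb R)$ and $G=U(p,q)$ act by conjugation, through $g\mapsto\mathrm{diag}(g,1)$, on the matrices

$$
Y=\begin{pmatrix}y&v\\ w&d\end{pmatrix}\in\mathfrak{gl}_{n+1}(\mathbb R)
\qquad\text{and}\qquad
X=\begin{pmatrix}ix&u\\ -u^\dagger H&id\end{pmatrix},
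$$

respectively. Here $Hx$ is hermitian, $u\in\mathbb C^n$ and $d\in\mathbb R$, so $X$ ranges over the unitary Lie algebra of $\mathrm{diag}(H,1)$.

We recall the standard facts that underlie the statement; see [JR], [C, §§2.1–2.2] and [X]. The rings of invariant polynomials are freely generated by

$$
\operatorname{tr}\wedge^j y,\quad wy^{j-1}v,\quad d
\qquad\text{and}\qquad
\operatorname{tr}\wedge^j x,\quad u^\dagger Hx^{j-1}u,\quad d
\qquad(1\le j\le n).
$$

Regular semisimple elements have trivial stabilizer. The invariants identify the regular semisimple orbits on the linear side with the complement $\mathcal Q$ of a hypersurface in $\mathbb R^{2n+1}$. They identify those of $U(p,q)$ with an open set $\mathcal Q_{p,q}$, and $\mathcal Q=\coprod\mathcal Q_{p,q}$.

Put $\varepsilon(Y)=\operatorname{sgn}\det(v,yv,\dots,y^{n-1}v)$ on the linear side and $\varepsilon=1$ on the unitary side. The orbital integral of a Schwartz function $\Phi$ is

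$$
\operatorname{Orb}(\Phi)(Y)=\int_G(\varepsilon\Phi)(g^{-1}\cdot Y)\,dg .
$$

It is a smooth function on $\mathcal Q$, where on the unitary side we extend by zero outside $\mathcal Q_{p,q}$. We may differentiate under the integral, because $\|g^{\pm1}\|$ is bounded by a polynomial in $\|g^{-1}\cdot Y\|$, locally uniformly in regular semisimple $Y$.

Let $\mathcal S'_n$ be the space of complex polynomials times $e^{-2\pi\operatorname{tr}YY^{\mathsf T}}$. Let $\mathcal T'_{p,q}$ be the space of complex polynomials times $e^{-2\pi\operatorname{tr}XX^\dagger}$.

**Theorem** ([MSY2, Theorem 1.3]). *For $n\le2$,*
$$
\operatorname{Orb}(\mathcal S'_n)=\bigoplus_{p+q=n}\operatorname{Orb}(\mathcal T'_{p,q}).
$$

### Previous work

Jacquet and Rallis [JR] conjectured smooth transfer. W. Zhang [Z] proved it over $p$-adic fields, and Xue [X] proved that over $\mathbb R$ the transferable functions are dense. Mihatsch, Sankaran and Yang [MSY1] used Kudla–Millson forms to transfer $\mathcal T'_{n,0}$ into $\mathcal S'_n$ for all $n$.

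The only proof of the Theorem that I know of is theirs, in [MSY2]. It finds generators of both sides by calculating with the Weil representation in Fock models, and matches the definite generators by [MSY1]. In signature $(1,1)$ it proves the required identity on a hyperplane, then extends it by a uniqueness theorem for a differential equation. That extension needs real analyticity, which comes from Hörmander's regularity theorem and from differential operators found and verified by computer.

### What is new

We keep from [MSY2] the plan of matching module generators and of finding them by induction on degree. Three of our four test functions, $P_0\varphi$ and $P_\pm\varphi$ below, are those of [MSY1, MSY2]. Two changes shorten the proof.

1. **One more generator removes the Weil representation.** With four generators on each side, the invariant polynomials and two Euler operators suffice. These are compatible with transfer by homogeneity (§§2–3).
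2. **A Fourier transform in two of the invariants makes the orbital integrals Gaussian.** One calculation then gives all four identities on all of $\mathcal Q$ (§4). It replaces the hyperplane calculation, the differential equations, the analyticity arguments, the computer calculation and the use of Kudla–Millson forms.

No result of [MSY1] or [MSY2] is used.

## 2. Normalizations

On both sides, split off $d$ and the scalar part of $y$ or $x$. The groups act trivially on these two coordinates, and $\varepsilon$ does not depend on them. They contribute the same factor to every Gaussian. The invariants of the full matrix are given by the same formulas on both sides in terms of these two coordinates and the invariants of the remaining part. So every space in the Theorem has a common tensor factor, and we may assume

$$\operatorname{tr}y=\operatorname{tr}x=d=0.$$

After rescaling $Y$ and $X$ by the same positive number, we may take the Gaussians to be

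$$\varphi=e^{-\frac12\operatorname{tr}YY^{\mathsf T}},\qquad \psi_{p,q}=e^{-\frac12\operatorname{tr}XX^\dagger}.$$

Write $\mathcal S$ and $\mathcal T_{p,q}$ for their polynomial multiples. The sum in the Theorem is direct because the $\mathcal Q_{p,q}$ are disjoint.

Until §5 we take $n=2$. The invariants are

$$
(a,b,c)=(-\det y,\ wv,\ wyv),\qquad\text{respectively}\qquad(-\det x,\ u^\dagger Hu,\ u^\dagger Hxu).
$$

**Operators.** For $\alpha,\beta>0$, the dilations $(\alpha y,\beta v,\beta w)$ and $(\alpha x,\beta u)$ commute with $G$ and preserve $\varepsilon$. Both send $(a,b,c)$ to $(\alpha^2a,\beta^2b,\alpha\beta^2c)$. Let $D_1$ and $D_2$ be the Euler operators in the matrix variable and the vector variable. Differentiating in $\alpha$ and $\beta$ gives, on both sides,

$$
\operatorname{Orb}(D_1\Phi)=(2a\partial_a+c\partial_c)\operatorname{Orb}(\Phi),\qquad
\operatorname{Orb}(D_2\Phi)=(2b\partial_b+2c\partial_c)\operatorname{Orb}(\Phi).
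\tag{1}
$$

Let $\mathcal D$ be the algebra generated by $a,b,c$ and the two operators on the right. Then $\operatorname{Orb}(\mathcal S)$ and each $\operatorname{Orb}(\mathcal T_{p,q})$ are $\mathcal D$-submodules of $C^\infty(\mathcal Q)$.

**Linear coordinates.** Write

$$
y=\begin{pmatrix}h&k\\ l&-h\end{pmatrix},\qquad \zeta=h+i\,\frac{k+l}2,\qquad s=\frac{l-k}2 .
$$

Identify $v$ and $w$ with the complex numbers $v_1+iv_2=A+B$ and $w_1+iw_2=A-B$. Then $y$ acts on $\mathbb C$ by $\omega\mapsto\zeta\bar\omega+is\omega$. Put

$$Z=A\bar B,\qquad W_+=\bar\zeta A^2,\qquad W_-=\bar\zeta B^2 .$$

In these coordinates,

$$
a=|\zeta|^2-s^2,\qquad b=|A|^2-|B|^2,\qquad c=\operatorname{Re}(W_+-W_-)+2s\operatorname{Im}Z .
\tag{2}
$$

Rotation by $\theta$ sends $(s,\zeta,A,B)$ to $(s,e^{2i\theta}\zeta,e^{i\theta}A,e^{i\theta}B)$. The reflection $\mathrm{diag}(1,-1)$ sends it to $(-s,\bar\zeta,\bar A,\bar B)$. Our four polynomials, all invariant under rotations, are

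$$
P_0=2s=l-k,\qquad P_1=2\operatorname{Im}Z=v_1w_2-v_2w_1,\qquad P_\pm=-4\operatorname{Im}W_\pm .
$$

**Unitary coordinates.** Write $x=\begin{pmatrix}t&z\\ \pm\bar z&-t\end{pmatrix}$ with $t\in\mathbb R$ and $z\in\mathbb C$. The sign is $+$ in the definite cases and $-$ in signature $(1,1)$. With $r=|u_1|^2+|u_2|^2$, we have

$$a=t^2\pm|z|^2,\qquad \psi_{p,q}=e^{-t^2-|z|^2-r}.$$

In signature $(1,1)$,

$$
b=|u_1|^2-|u_2|^2,\qquad c=tr+2\operatorname{Re}(z\bar u_1u_2).
\tag{3}
$$

## 3. Generators

**Proposition 1.** *As $\mathcal D$-modules:*

1. *$\operatorname{Orb}(\mathcal T_{2,0})$ is generated by $\operatorname{Orb}(\psi_{2,0})$, and $\operatorname{Orb}(\mathcal T_{0,2})$ by $\operatorname{Orb}(\psi_{0,2})$;*
2. *$\operatorname{Orb}(\mathcal T_{1,1})$ is generated by $\operatorname{Orb}(\psi_{1,1})$ and $\operatorname{Orb}(t\psi_{1,1})$;*
3. *$\operatorname{Orb}(\mathcal S)$ is generated by the $\operatorname{Orb}(P\varphi)$ with $P\in\{P_0,P_1,P_+,P_-\}$.*

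*Proof of part 1.* Averaging a polynomial over the compact group $G$ gives a polynomial in $a,b,c$.

*Proof of part 2.* The torus $U(1)\times U(1)$ and the conjugation $(t,z,u)\mapsto(t,\bar z,\bar u)$ preserve $\psi=\psi_{1,1}$ and all orbital integrals. Averaging a polynomial over them gives a polynomial in

$$t,\quad |z|^2,\quad |u_1|^2,\quad |u_2|^2,\quad \operatorname{Re}(z\bar u_1u_2).$$

By (3) and $a=t^2-|z|^2$, it is a polynomial in $a,b,c,t,r$. Since $\psi=e^{a-2t^2-r}$,

$$
D_1(t^mr^j\psi)=(m+2a-4t^2)\,t^mr^j\psi,\qquad D_2(t^mr^j\psi)=(2j-2r)\,t^mr^j\psi .
$$

By (1), these relations reduce us to $j=0$ and $m\le1$.

*Proof of part 3.* Let $I$ be the homogeneous ideal generated by

$$
a,\quad b,\quad c,\quad \operatorname{tr}yy^{\mathsf T},\quad |v|^2+|w|^2,\quad\text{and the entries of }\ \mu=[y,y^{\mathsf T}]+vv^{\mathsf T}-w^{\mathsf T}w .
$$

(The matrix $\mu$ is the moment map of Kempf and Ness [KN].)

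*Step 1. If $P\in I$ is homogeneous, then $\operatorname{Orb}(P\varphi)$ lies in the $\mathcal D$-module generated by the $\operatorname{Orb}(Q\varphi)$ with $\deg Q<\deg P$.*

We may assume that $P=fQ$ with $f$ one of the listed generators. The case $f\in\{a,b,c\}$ is clear.

For $S\in\mathfrak{gl}_2(\mathbb R)$, let $D_S$ be the vector field $([S,y],Sv,-wS)$. Then $\operatorname{Orb}\circ D_S=0$ by invariance of Haar measure. Moreover,

$$
D_1\varphi=-\operatorname{tr}(yy^{\mathsf T})\varphi,\qquad D_2\varphi=-(|v|^2+|w|^2)\varphi,\qquad D_S\varphi=-\operatorname{tr}(S\mu)\varphi .
$$

So each remaining $f$ satisfies $f\varphi=-D\varphi$ for one of these linear vector fields $D$. Therefore

$$fQ\varphi=(DQ)\varphi-D(Q\varphi).$$

Since $\deg DQ\le\deg Q$, the claim follows from (1).

*Step 2. Modulo $I$, the rotation-invariant polynomials are spanned by*

$$
1,\quad sP_1,\quad \operatorname{Re}W_+,\quad \operatorname{Re}W_-,\qquad P_0,\quad P_1,\quad P_+,\quad P_- .
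\tag{4}
$$

We have $\operatorname{tr}yy^{\mathsf T}=2(|\zeta|^2+s^2)$ and $|v|^2+|w|^2=2(|A|^2+|B|^2)$. As maps of $\mathbb C$, the matrices $[y,y^{\mathsf T}]$ and $vv^{\mathsf T}$ are $\omega\mapsto4is\zeta\bar\omega$ and $\omega\mapsto\frac12(|v|^2\omega+v^2\bar\omega)$. Thus $\mu$ is

$$\omega\mapsto(Z+\bar Z)\,\omega+2(AB+2is\zeta)\,\bar\omega.$$

Together with (2), this gives the following congruences modulo $I$, and their complex conjugates:

$$
s^2\equiv|\zeta|^2\equiv|A|^2\equiv|B|^2\equiv0,\qquad \bar Z\equiv-Z,\qquad AB\equiv-2is\zeta .
$$

In particular $\bar\zeta AB\equiv0$.

A rotation-invariant monomial is a product of $s$, $|\zeta|^2$, $|A|^2$, $|B|^2$, $Z$, $\bar\zeta AB$, $W_\pm$ and their conjugates. Modulo $I$ we therefore need only the six generators $s,Z,W_\pm,\bar W_\pm$. Every product of two of these, other than $sZ$, lies in $I$. Up to conjugation, the cases are as follows.

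- The products $s^2$, $\ Z^2\equiv-Z\bar Z$, $\ ZW_+\equiv-\bar ZW_+$, $\ ZW_-$, $\ W_\pm\bar W_\pm$ and $W_+\bar W_-$ are congruent to multiples of $s^2$, $|A|^2$, $|B|^2$ or $|\zeta|^2$.
- We have $2isW_+\equiv\bar A\bar BA^2\equiv0$, $\ 2isW_-\equiv\bar A\bar BB^2\equiv0$ and $W_+W_-=(\bar\zeta AB)^2\equiv0$.
- By (2) and the preceding cases, $0\equiv2cW_\pm\equiv\pm W_\pm^2$.

So $1,s,Z,sZ,W_\pm,\bar W_\pm$ span. Since $Z\equiv iP_1/2$, the list (4) spans too.

*Step 3.* Let $P$ be homogeneous. Averaging $P$ over rotations does not change $\operatorname{Orb}(P\varphi)$. After averaging, Step 2 writes $P$ as a combination of (4) plus a homogeneous element of $I$ of the same degree. The first four polynomials in (4) contribute zero, because the reflection fixes them and $\varphi$ but changes the sign of $\varepsilon$. Step 1 and induction on $\deg P$ finish the proof. ∎

## 4. The four identities

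We write $\doteq$ for equality up to a nonzero constant independent of all variables.

**Proposition 2.** *We have*

$$
\begin{aligned}
\operatorname{Orb}(P_0\varphi)&\doteq\operatorname{Orb}(\psi_{1,1}),&\qquad
\operatorname{Orb}(P_+\varphi)&\doteq\operatorname{Orb}(\psi_{2,0}),\\
\operatorname{Orb}(P_1\varphi)&\doteq\operatorname{Orb}(t\psi_{1,1}),&
\operatorname{Orb}(P_-\varphi)&\doteq\operatorname{Orb}(\psi_{0,2}).
\end{aligned}
$$

### 4.1. The Fourier transform

We need an integration formula of a familiar type. Let $dY$ denote Lebesgue measure on any of the four seven-dimensional spaces.

**Lemma 3.** *Up to a positive constant, the push-forward of $\varepsilon\Phi\,dY$ under $(a,b,c)$ is $\operatorname{Orb}(\Phi)\,da\,db\,dc$.*

*Proof.* In the vector variable, $G$ acts transitively on each nonempty level set of $b$ with $b\ne0$. As base point take

$$(v,w)=|b|^{1/2}\big(e_1,\operatorname{sgn}(b)e_1^{\mathsf T}\big),\qquad\text{or}\qquad u=|b|^{1/2}e_j\ \text{ with }H_{jj}=\operatorname{sgn}b.$$

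Its stabilizer $T$ is a diagonal copy of $\mathbb R^\times$ or $U(1)$. By invariance and homogeneity, Lebesgue measure in the four-dimensional vector variable is a multiple of $|b|\,db\,d\dot g$ for each sign of $b$. Here $d\dot g$ is the invariant measure on $G/T$.

Lebesgue measure in the matrix variable is $G$-invariant, so we may compute it over the base point. There $(a,c)=(h^2+kl,\,bh)$, respectively $(a,c)=(t^2\pm|z|^2,\,(-1)^{j-1}bt)$. Hence

$$
dh\,dk\,dl=\frac{da\,dc}{|b|}\,\frac{dl}{|l|},\qquad dt\,dz=\frac{da\,dc}{2|b|}\,d\arg z .
$$

In each case the last factor is Haar measure along the $T$-orbits. Multiplying gives $dY\doteq da\,db\,dc\,dg$ for each sign of $b$.

When both signs occur, the two constants agree. Indeed, the signs are exchanged by $w\mapsto-w$ on the linear side, and by swapping $e_1$ and $e_2$ in signature $(1,1)$. These involutions normalize $G$ and preserve $dY$, $dg$ and $da\,db\,dc$. ∎

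In particular $\operatorname{Orb}(\Phi)$ is integrable. Fix $\tau,\xi\in\mathbb R$ and put

$$
\widehat\Phi(b)=\iint\operatorname{Orb}(\Phi)(a,b,c)\,e^{i(\tau a+\xi c)}\,da\,dc .
$$

By Lemma 3, we may compute $\widehat\Phi$ almost everywhere, up to a constant, by taking $b$ as one coordinate and integrating $e^{i(\tau a+\xi c)}\varepsilon\Phi\,dY$ over the other six.

Suppose that for every $(\tau,\xi)$ two such transforms agree for almost all $b$. Then the two orbital integrals have the same Fourier transform on $\mathbb R^3$. Being continuous on $\mathcal Q$, they are equal there. So it suffices to compare the functions $\widehat\Phi$.

From now on $b\neq0$, and all integrals converge absolutely. Put

$$
\lambda=1-i\tau,\qquad \kappa=\frac{\xi^2}{|\lambda|^2},\qquad E=\lambda^{-1/2}e^{-\xi^2b^2/4\lambda},\qquad N=1+\kappa\nu^2,\qquad \gamma_r(\nu)=e^{-(\nu^2+r^2/\nu^2)/2},
$$

where $\nu>0$ will be a variable of integration.

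We use two classical integrals. The first is

$$\int_{\mathbb R}e^{-\alpha\omega^2+i\beta\omega}\,d\omega=\sqrt{\pi/\alpha}\;e^{-\beta^2/4\alpha}\qquad(\operatorname{Re}\alpha>0).$$

Inserting $\omega$ in the integrand multiplies the value by $i\beta/2\alpha$. Inserting $\omega^2$ multiplies it by $1/2\alpha-\beta^2/4\alpha^2$.

The second is the Cauchy–Schlömilch integral (see [A]):

$$
\int_0^\infty\gamma_r(\nu)\,d\nu=\int_0^\infty\frac{|r|}{\nu^2}\,\gamma_r(\nu)\,d\nu=\sqrt{\pi/2}\;e^{-|r|}\qquad(r\ne0).
\tag{5}
$$

The substitution $\nu\mapsto|r|/\nu$ exchanges these two integrals, and $\omega=\nu-|r|/\nu$ evaluates their sum.

### 4.2. The unitary side

*Definite signatures.* By unitary invariance we may take $u=|b|^{1/2}e_1$, with radial measure $|b|\,db$. Then $c=bt$ and $a=t^2+|z|^2$. Integrating $e^{-\lambda t^2+i\xi bt-\lambda|z|^2}$ over $t$ and $z$ gives

$$
\widehat{\psi_{2,0}}\doteq\frac E\lambda\,|b|e^{-|b|}\,\mathbf 1_{b>0},\qquad
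\widehat{\psi_{0,2}}\doteq\frac E\lambda\,|b|e^{-|b|}\,\mathbf 1_{b<0}.
\tag{6}
$$

*Signature $(1,1)$.* Let $j\in\{0,1\}$. By (3), the integrand for $t^j\psi_{1,1}$ is

$$
e^{-r}\cdot t^je^{-\lambda t^2+i\xi rt}\cdot e^{-\bar\lambda|z|^2+2i\xi\operatorname{Re}(z\bar u_1u_2)} .
$$

Since $4|u_1u_2|^2=r^2-b^2$, the integrals over $t$ and $z$ are constant multiples of

$$(\xi r/\lambda)^j\,\lambda^{-1/2}e^{-\xi^2r^2/4\lambda}\qquad\text{and}\qquad\bar\lambda^{-1}e^{-\xi^2(r^2-b^2)/4\bar\lambda}.$$

After integrating out the arguments of $u_1$ and $u_2$, the measure $du$ becomes a multiple of $db\,dr$ on $r>|b|$. Using $\lambda^{-1}+\bar\lambda^{-1}=2/|\lambda|^2$, we get

$$
\widehat{t^j\psi_{1,1}}\doteq\Big(\frac\xi\lambda\Big)^j\frac E{\bar\lambda}\int_{|b|}^\infty r^je^{-r}\,e^{-\kappa(r^2-b^2)/2}\,dr .
$$

By (5), for $j=0,1$,

$$r^je^{-r}\doteq r\int_0^\infty\nu^{2j-2}\,\gamma_b(\nu)\,e^{-(r^2-b^2)/2\nu^2}\,d\nu.$$

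Substitute this and integrate over $r$ first, using

$$\int_{|b|}^\infty r\,e^{-(\kappa+\nu^{-2})(r^2-b^2)/2}\,dr=\frac{\nu^2}{N}.$$

The result is

$$
\widehat{t^j\psi_{1,1}}\doteq\Big(\frac\xi\lambda\Big)^j\frac E{\bar\lambda}\int_0^\infty\frac{\nu^{2j}\gamma_b(\nu)}N\,d\nu\qquad(j=0,1).
\tag{7}
$$

### 4.3. The linear side

Let $P$ be one of $P_0,P_1,P_\pm$. By rotation invariance we may take $v=(\nu,0)^{\mathsf T}$ with $\nu>0$, and write $w=(b/\nu,m)$. Then $dv\,dw$ becomes $2\pi\,d\nu\,db\,dm$, and

$$
\varepsilon=\operatorname{sgn}l,\qquad a=h^2+kl,\qquad c=bh+\nu lm,\qquad \varphi=\gamma_b(\nu)\,e^{-h^2-(k^2+l^2+m^2)/2}.
$$

With $\sigma=\nu\pm b/\nu$, the four polynomials are

$$
P_0=l-k,\qquad P_1=\nu m,\qquad P_\pm=\tfrac12(k+l)(\sigma^2-m^2)\mp2h\sigma m .
$$

For fixed $\nu$ and $l$, the integrals over $h,k,m$ are three independent Gaussian integrals. They give

$$
\widehat{P\varphi}\doteq E\int_0^\infty\gamma_b(\nu)\int_{\mathbb R}\operatorname{sgn}(l)\,P^\flat\,e^{-|\lambda|^2Nl^2/2}\,dl\,d\nu ,
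$$

where $P^\flat$ is obtained from $P$ by the replacements

$$
h\mapsto\frac{i\xi b}{2\lambda},\qquad k\mapsto i\tau l,\qquad m\mapsto i\xi\nu l,\qquad m^2\mapsto1-\xi^2\nu^2l^2 .
$$

Explicitly,

$$
P_0^\flat=\lambda l,\qquad P_1^\flat=i\xi\nu^2l,\qquad
P_\pm^\flat=\tfrac12\bar\lambda l\,\big(\sigma^2\pm2\kappa b\nu\sigma-1+\xi^2\nu^2l^2\big).
$$

These are odd in $l$, so the integral over $l$ is elementary. With $M=|\lambda|^2N$,

$$\int_{\mathbb R}|l|\,e^{-Ml^2/2}\,dl=\frac2M,\qquad\int_{\mathbb R}|l|^3e^{-Ml^2/2}\,dl=\frac4{M^2}.$$

For $j=0,1$ we obtain

$$
\widehat{P_j\varphi}\doteq\Big(\frac\xi\lambda\Big)^j\frac E{\bar\lambda}\int_0^\infty\frac{\nu^{2j}\gamma_b(\nu)}N\,d\nu ,
$$

which agrees with (7).

For $P_\pm$ we obtain

$$
\widehat{P_\pm\varphi}\doteq\frac E\lambda\int_0^\infty\frac{\gamma_b}N\Big(\sigma^2\pm2\kappa b\nu\sigma-1+\frac{2\kappa\nu^2}N\Big)d\nu .
$$

Now observe that

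$$
\sigma^2\pm2\kappa b\nu\sigma=2N\Big(\frac{b^2}{\nu^2}\pm b\Big)+\nu^2-\frac{b^2}{\nu^2},
\qquad
-\frac d{d\nu}\Big(\frac{\nu\gamma_b}N\Big)=\frac{\gamma_b}N\Big(\nu^2-\frac{b^2}{\nu^2}-1+\frac{2\kappa\nu^2}N\Big).
$$

The function $\nu\gamma_b/N$ vanishes at $0$ and at $\infty$. Hence, by (5),

$$
\widehat{P_\pm\varphi}\doteq\frac E\lambda\int_0^\infty\Big(\frac{b^2}{\nu^2}\pm b\Big)\gamma_b\,d\nu\doteq\frac E\lambda\,(|b|\pm b)\,e^{-|b|},
$$

which agrees with (6). This proves Proposition 2. ∎

## 5. Proof of the Theorem

**The case $n=2$.** By Propositions 1 and 2, the $\mathcal D$-modules $\operatorname{Orb}(\mathcal S)$ and $\bigoplus\operatorname{Orb}(\mathcal T_{p,q})$ are generated by the same four functions, up to nonzero constants. They are therefore equal.

**The case $n=1$.** After the reduction of §2, the only invariant is $b=vw$, respectively $b=\pm|u|^2$. Let $\mathcal D$ be generated by $b$ and $2b\partial_b$. Averaging over $U(1)$ shows that the two unitary modules are generated by $e^{-|b|}\mathbf 1_{b>0}$ and $e^{-|b|}\mathbf 1_{b<0}$.

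On the linear side, Step 1 of §3 applies with $I=(vw,\ v^2+w^2,\ v^2-w^2)$, which contains all monomials of degree two. Also $\operatorname{Orb}(\varphi)=0$, because $\varphi$ is even and $\varepsilon=\operatorname{sgn}v$ is odd. So $\operatorname{Orb}(\mathcal S)$ is generated by the two functions

$$
\operatorname{Orb}\big((v\pm w)\varphi\big)\doteq\int_0^\infty\Big(\nu\pm\frac b\nu\Big)\gamma_b(\nu)\,\frac{d\nu}\nu\doteq e^{-|b|}\,\mathbf 1_{\pm b>0},
$$

where we used (5). The generators again agree, and the Theorem follows. ∎
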